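# A short proof of uniform mixing for projections of the contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethuelsen proved that the upper stationary contact process on a bounded-degree graph, observed on a finite set, is $\phi$-mixing when $\lambda>\lambda_c(\mathbb N)$. We give a direct proof from Harris' inequality and two classical estimates for the contact process on $\mathbb Z$. The proof also gives an exponential rate, which answers a question from Bethuelsen's paper.

## 1. Introduction

Let $G=(V,E)$ be an infinite connected graph with degrees at most $D$. Let $(\eta_t)_{t\in\mathbb R}$ be the upper stationary contact process on $G$ with infection rate $\lambda$, where $\eta_t$ is the set of infected sites. For a finite nonempty $\Delta\subset V$, let $\mathcal F^\Delta_{\le0}$ and $\mathcal F^\Delta_{\ge t}$ be generated by $\eta_s\cap\Delta$ for $s\le0$ and for $s\ge t$ respectively. Put
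$$
d_\Delta(t)=\sup\big\{|P(B\mid A)-P(B)| : A\in\mathcal F^\Delta_{\le0},\ P(A)>0,\ B\in\mathcal F^\Delta_{\ge t}\big\}.
$$

**Theorem 1.** *Let $\lambda>\lambda_c(\mathbb N)$. There are $\alpha,C,c\in(0,\infty)$, depending only on $\lambda$ and $D$, such that for every finite nonempty $\Delta\subset V$,*
$$
d_\Delta(t)\le C|\Delta|e^{-ct}\qquad\text{for all }t\ge\alpha\operatorname{diam}\Delta .
$$
*In particular $d_\Delta(t)\to0$, that is, $(\eta_t\cap\Delta)_{t\in\mathbb R}$ is $\phi$-mixing.*

### Previous work

The statement $d_\Delta(t)\to0$ is the main theorem of Bethuelsen [1, Theorem 2.2], and I know of no other proof of it. That proof has three parts.

1. The downward FKG inequality of van den Berg, Häggström and Kahn [3], a theorem of Liggett and Steif [11], and an estimate from [2] show that some site is infected with probability bounded below, whatever the past of $\Delta$.
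2. A coupling theorem in space-time cones, for the process conditioned to survive, then gives $d_\Delta(t)<1$ for large $t$.
3. A separate proof of $\alpha$-mixing and Bradley's zero–one law for $\phi$-mixing turn this into $d_\Delta(t)\to0$.

No rate is given there for general graphs. On $\mathbb Z^d$, an exponential rate and cutoff are proved in [1, Theorem 2.4], and cone-mixing on hyperplanes is proved in [2].

### What is new

We couple directly under the conditioned measure. Whatever its past, $\Delta$ is soon infected, so the infection stays nearby for a while. It therefore runs through a fixed segment $I$ of the graph. So does the dual process started near $\Delta$ at time $t$, unless it dies. One path living in $I$ joins the two.

This removes the cone theorem, the $\alpha$-mixing estimate and the zero–one law. The results quoted in part 1 are replaced by an induction on edges and a ratio test, both given in full. The bound in Theorem 1 answers the first part of Question 4 of [1] affirmatively.

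The tools have precedents. Lemma 3 is a consequence of [3], whose induction originates in [4]; deleting one edge at a time lets us avoid the four functions theorem used there. The ratio test adapts an idea from [11, 2]. Restarting along rays is due to Durrett and Griffeath [5]. Joining paths through a long-lived segment is used for finite graphs in [12, 13].

The proof of Theorem 1 occupies Sections 2–4. Section 5 is a supplement which recovers the cutoff on $\mathbb Z^d$.

### Notation and inputs

We use the graphical construction. Its *marks* are recoveries at rate $1$ at each site and arrows at rate $\lambda$ along each directed edge. A *path* moves forward in time, jumps only along arrows and avoids recoveries. Let $\eta^S_t$ be the set of sites reached at time $t$ by paths from $S\times\{0\}$. The set $\eta_t$ consists of the sites reached at time $t$ from arbitrarily early times. Thus $\eta_t=\eta_t^{\eta_0}\subset\eta_t^V$ for $t\ge0$. Reversing time and all arrows preserves the law of the marks.

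In a line graph, two paths that exchange order must meet, and we may then switch from one to the other. A path *traverses* a segment if part of it runs inside the segment from one end to the other. It then meets every path that stays in the segment during that time.

Besides Harris' inequality for product measures, we use two standard facts. They hold for $\lambda>\lambda_c(\mathbb Z)$, and hence for $\lambda>\lambda_c(\mathbb N)$.

* **(F1) Edge speed** ([6, Theorem 4]; see also [9, Section VI.3]). There is $K\ge1$ such that, with probability at least $1-Ce^{-cm}$, some path in $\mathbb Z$ joins $(-\infty,0]\times\{0\}$ to $[m,\infty)\times\{Km\}$.
* **(F2) Survival in a segment** ([7]; in this form, [13, Section 2.2]). With probability at least $1-te^{-cm}$, some path in $\{0,\dots,m\}$ runs from time $0$ to time $t$.

The constants $C,c$ may change from line to line. In Sections 2–4 they depend only on $\lambda$ and $D$.

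## 2. Trials along a ray

Let $\sigma$ be the lifetime of the contact process on $\mathbb N=\{0,1,\dots\}$ started from $\{0\}$. By hypothesis, $\theta=P(\sigma=\infty)>0$. In a sequence of independent copies of $\sigma$, let $T$ be the sum of the terms before the first infinite one.

**Lemma 2.**

(a) $P(\sigma>Km,\text{ but site }m\text{ has not been reached by time }Km)\le Ce^{-cm}$.

(b) $P(T\ge s)\le Ce^{-cs}$.

*Proof.* (a) On this event, some path $\pi$ in $\mathbb N$ from $(0,0)$ stays below $m$ until time $Km$. A path $\pi'$ as in (F1) would meet $\pi$ and lie to its right after their last meeting. Following $\pi$ and then $\pi'$ would reach $m$ within $\mathbb N$. So there is no such $\pi'$, and (F1) applies.

(b) Suppose $m$ is reached by time $Km$. Then a path from $(0,0)$ traverses $\{0,\dots,m\}$. It meets any path in this segment that runs from time $0$ to time $K(m+1)$. By (a) and (F2),
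$$P(Km<\sigma\le K(m+1))\le Ce^{-cm}.$$
Since $P(\sigma<\infty)<1$, it follows that $q=E[e^{c\sigma};\sigma<\infty]<1$ for small $c>0$. Hence $Ee^{cT}=\theta\sum_{k\ge0}q^k<\infty$. ∎

A *trial* is the contact process restricted to a ray of $G$ and started from the ray's endpoint. It *succeeds* if it lives forever. We will start each trial when the previous one dies, choosing its ray from the marks seen so far. By the strong Markov property, each trial is a fresh copy of the process on $\mathbb N$. So the expected number of trials is at most $1/\theta$, and the time spent on failed trials is stochastically at most $T$.

## 3. No past can keep $\Delta$ healthy

Consider a finite directed graph whose edges are open independently, with probabilities in $(0,1)$. Let $X$ be the set of vertices reachable along open edges from a fixed set of sources. Write $N_Z=\{X\cap Z=\emptyset\}$.

**Lemma 3.** *Let $O$, $Y$ and $Z\subset W$ be vertex sets, and let $U=\{O\subset X\}$. If the conditioning events have positive probability, then*
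$$P(N_Y\mid N_Z\cap U)\le P(N_Y\mid N_W).$$

*Proof.* We use induction on the number of edges. If no edge ends in $Z$, then $N_Z$ is certain, and Harris' inequality gives $P(N_Y\mid U)\le P(N_Y)\le P(N_Y\mid N_W)$.

Otherwise take an edge from some $v$ to a vertex of $Z$, open with probability $p$. Let $P'$ be the law of $X$ when this edge is deleted. On $N_Z$, the edge is closed or $v\notin X$. So every event $F\subset N_Z$ determined by $X$ satisfies
$$P(F)=(1-p)P'(F)+pP'(F\cap N_{\{v\}}).\tag{1}$$
Put
$$
\begin{aligned}
a&=P'(N_{\{v\}}\mid N_Z\cap U), & b&=P'(N_{\{v\}}\mid N_W),\\
h_0&=P'(N_Y\mid N_W), & h_1&=P'(N_Y\mid N_{W\cup\{v\}}),
\end{aligned}
$$
with $h_1=1$ if $b=0$. The induction hypothesis gives $a\le b$, $h_0\le h_1$ and $P'(N_Y\mid N_Z\cap U)\le h_0$. If $a>0$, it also gives $P'(N_Y\mid N_{Z\cup\{v\}}\cap U)\le h_1$. Hence, by (1),
$$
P(N_Y\mid N_Z\cap U)\le\frac{(1-p)h_0+pa\,h_1}{1-p+pa}\le\frac{(1-p)h_0+pb\,h_1}{1-p+pb}=P(N_Y\mid N_W).\qquad∎
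$$

We transfer this to the contact process. Let $N_W$ now be the event that $\eta$ is healthy at every point of the space-time set $W$. Let $Y$ and $W$ be finite unions of sets $\{x\}\times[s,s']$ with $s\le s'$. Then $P(N_W)>0$, since finitely many sites may recover and then receive no arrows for a bounded time. We claim that
$$
P(N_Y\cap A)\le P(N_Y\mid N_W)\,P(A)\quad\text{for every $A$ determined by the states on $W$.}\tag{2}
$$

First let $Y$ and $W$ be finite. Run the process on a finite subgraph, fully infected at an early time $-k$. Cut time into short intervals $(s,s']$ whose endpoints include all the times in $Y\cup W$. Open the edge $(x,s)\to(x,s')$ if $x$ has no recovery in $(s,s']$. Open the edge $(x,s)\to(y,s')$ if there is an arrow from $x$ to $y$ in $(s,s']$. These edges are independent. Lemma 3, summed over the configurations on $W$ that make up $A$, gives (2) for this model.

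Now refine the partition, then exhaust $G$, then let $k\to\infty$. The states on $Y\cup W$ converge almost surely to those of $\eta$, which proves (2) for finite sets. For general $Y$ and $W$, let finite subsets increase to dense ones, and use right-continuity and the monotone class theorem.

From now on $A\in\mathcal F^\Delta_{\le0}$ has positive probability, and $P_A=P(\cdot\mid A)$.

**Lemma 4.** *For all $n\ge1$, $P_A(N_{\Delta\times[n,2n]})\le e^{-cn}$.*

*Proof.* Let $p(s)=P(N_{\Delta\times[0,s]})$, and fix a ray from some $o\in\Delta$. Run successive trials on this ray backwards in time, starting at time $s$. If the failed trials take total time less than $s$, the successful one shows that $o$ is infected at some time in $[0,s]$. So $p(s)\le Ce^{-cs}$ by Lemma 2(b), and therefore
$$\liminf_{s\to\infty}\frac{p(s+n)}{p(s)}\le e^{-cn}.$$

Suppose $A$ is determined by the states on $\Delta\times[-k,0]$. For every $s\ge n+k$, inequality (2) with $W=\Delta\times[n-s,n]$ and stationarity give
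$$P(N_{\Delta\times[n,2n]}\cap A)\le\frac{p(s+n)}{p(s)}\,P(A).$$
So the left side is at most $e^{-cn}P(A)$. The monotone class theorem extends this to all $A\in\mathcal F^\Delta_{\le0}$. ∎

## 4. Proof of Theorem 1

Fix $o\in\Delta$. By König's lemma there is a ray $\gamma_0=o,\gamma_1,\dots$ with $\operatorname{dist}(o,\gamma_j)=j$. Let $B_m$ be the ball of radius $m$ about $o$, and let $I_m$ be the segment $\gamma_m,\dots,\gamma_{2m}$.

**Lemma 5.** *Let $S\subset V$ and $1\le n\le m$. With probability at least $1-Ce^{-cn}$ the following holds: if $\eta^S_s$ meets $B_m$ for all $s\in[0,n]$, then some path from $S\times\{0\}$ traverses $I_m$ by time $n+3Km$.*

*Proof.* For $z\in B_m$, define a ray $\Gamma_z$ by following a geodesic from $z$ towards $o$ until it first hits $\gamma$, and then following $\gamma$ outwards. This ray contains $I_m$ within its first $3m$ steps.

At time $0$, and whenever a trial dies, choose a site $z\in B_m$ that is currently infected in $\eta^S$ and start a trial on $\Gamma_z$. Stop if there is no such site.

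By Lemma 2(b), the failed trials take total time less than $n$, except with probability $Ce^{-cn}$. By Lemma 2(a) and a union bound over the trials, a successful trial advances $3m$ steps within time $3Km$, except with probability $C\theta^{-1}e^{-cm}$. Suppose neither exception occurs and $\eta^S$ meets $B_m$ throughout $[0,n]$. Then a successful trial starts before time $n$, and it traverses $I_m$ by time $n+3Km$. ∎

Fix an integer $L\ge\max(2e^2\lambda D,\,D+1)$ and put $M=2+6K(L+1)$. Let $t\ge M(1+\operatorname{diam}\Delta)$. We claim that
$$
P_A(x\in\eta^V_t\setminus\eta_t)\le Ce^{-ct}\qquad\text{whenever }\operatorname{dist}(x,\Delta)\le1.\tag{3}
$$

**Proof of (3).** Put $n=\lfloor t/M\rfloor$ and $m=(L+1)n$. Then $\Delta\cup\{x\}\subset B_n$ and $n+3Km\le t/2$. Under $P_A$, the marks after time $0$ have their usual law and are independent of $\eta_0$. Each of the following events has $P_A$-probability at least $1-Ce^{-cn}$.

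1. The process $\eta$ meets $\Delta$ at some time in $[n,2n]$.
2. Every path during $[0,2n]$ that ends in $\Delta$, and every path during $[t-n,t]$ that ends at $x$, makes fewer than $Ln$ jumps.
3. The implication in Lemma 5 holds for $S=\eta_0$, and also for the time-reversed process started from $(x,t)$.
4. Some path $\pi$ in $I_m$ runs from time $0$ to time $t$.

For events 1, 3 and 4, use Lemma 4, Lemma 5 and (F2) respectively. The reversed part of event 3 involves only marks in $[t/2,t]$.

For event 2, count the time-ordered chains of $Ln$ arrows that end at a given site and lie in a given time interval of length $2n$. Their expected number is at most $(2\lambda Dn)^{Ln}/(Ln)!\le e^{-Ln}$. There are at most $|\Delta|+1\le(D+1)^n\le e^{(L-1)n}$ cases to consider, so event 2 fails with probability at most $e^{-n}$.

Suppose all four events occur and $x\in\eta^V_t$. By event 1, a path from $\eta_0\times\{0\}$ is in $\Delta$ at some time in $[n,2n]$. By event 2, it stays in $B_m$ until then. So by event 3, a path from $\eta_0\times\{0\}$ traverses $I_m$ during $[0,t/2]$.

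Since $x\in\eta^V_t$, some path runs from time $0$ to $(x,t)$. By event 2, it lies in $B_m$ during $[t-n,t]$. So by event 3, a path ending at $(x,t)$ traverses $I_m$ during $[t/2,t]$.

Both traversals meet $\pi$. Following the first path, then $\pi$, then the second path joins $\eta_0\times\{0\}$ to $(x,t)$. Hence $x\in\eta_t$, which proves (3).

**From (3) to mixing.** Call the sites of $\eta^V_s\setminus\eta_s$ *discrepant* at time $s$. A site can become discrepant only through an arrow from a discrepant neighbour. By (3), the $P_A$-expected number of such arrows into $\Delta$ after time $t$ is at most $\lambda D|\Delta|\int_t^\infty Ce^{-cs}\,ds$. Adding the discrepancies present at time $t$ gives
$$
P_A\big(\eta_s\cap\Delta\ne\eta^V_s\cap\Delta\text{ for some }s\ge t\big)\le C|\Delta|e^{-ct}.
$$
The same bound holds under $P$, by taking $A$ to be the sure event. The process $\eta^V$ has the same law under $P_A$ and $P$. Therefore $d_\Delta(t)\le2C|\Delta|e^{-ct}$ for $t\ge M(1+\operatorname{diam}\Delta)$. Take $\alpha=2M$, and enlarge $C$ to cover $t\le M$ when $\Delta$ is a single site. This proves Theorem 1. ∎

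## 5. Supplement: cutoff on $\mathbb Z^d$

Inequality (2) and the passage from (3) to mixing hold for every $\lambda$, and they also yield the lattice result of [1]. Here we follow the outline of [1] and use the same lattice estimates. A computation of infection rates replaces the use of the multidimensional Liggett–Steif theorem.

Let $G=\mathbb Z^d$, $\lambda>\lambda_c(\mathbb Z^d)$ and $\Delta_n=[-n,n]^d\cap\mathbb Z^d$. Let $\mu$ be the norm in the shape theorem and put $\beta=\mu(e_1)$. By symmetry and convexity, $\mu(z)\ge\beta\|z\|_\infty$.

**Theorem 6** ([1, Theorem 2.4]). *For each $\varepsilon\in(0,1)$ there are $C,c>0$ such that $d_{\Delta_n}(t)\le C|\Delta_n|e^{-ct}$ for all $n$ and all $t\ge(1+\varepsilon)\beta n$. In particular $d_{\Delta_n}((1+\varepsilon)\beta n)\to0$. Moreover $d_{\Delta_n}((1-\varepsilon)\beta n)\to1$.*

The lattice estimates are as follows.

* **(Z1)** [2, Theorem 1.5]. On a coordinate hyperplane at integer times, $\eta$ dominates a Bernoulli product measure of some density $\rho>0$.
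* **(Z2)** [10, Theorem I.2.30]. The process $\eta^S$ dies out with probability at most $e^{-c|S|}$.
* **(Z3)** [8, Theorems 1.1 and 1.4]. Fix $\kappa>0$. If $\mu(x-y)\le(1-\kappa)t$, then $P(\eta^{\{y\}}\text{ survives},\ x\in\eta^V_t\setminus\eta_t^{\{y\}})\le Ce^{-ct}$. Also $P(\mu(z)>(1+\kappa)t\text{ for some }z\in\eta^{\{0\}}_t)\to0$ as $t\to\infty$.

*Proof.* **A half-space bound.** Let $H=\{x:x_1\le0\}$ and $\delta=\rho/(2d\lambda)$. We first show that, almost surely,
$$P\big(e_1\in\eta_0\,\big|\,\eta_s\cap H,\ s\le0\big)\ge\delta.\tag{4}$$
Put $W_k=(H\cap\Delta_k)\times[-k,0]$ and $\delta_k=P(e_1\in\eta_0\mid N_{W_k})$. By (2) and the monotone class theorem, it suffices to show that $\delta_k\ge\delta$ for each $k$.

Let $p(s)=P(N_{\Delta_r\times[-s,0]})$. Each of the $2d(2r+1)^{d-1}$ outer neighbours $v$ of $\Delta_r$ sends arrows into $\Delta_r$ at rate $\lambda$. By stationarity, $p$ is absolutely continuous and, for almost every $s$,
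$$-(\log p)'(s)=\lambda\sum_vP\big(v\in\eta_0\mid N_{\Delta_r\times[-s,0]}\big).$$
For all but a fraction $O(k/r)$ of the sites $v$, some lattice automorphism maps $e_1$ to $v$ and $H\cap\Delta_k$ into $\Delta_r$. For such $v$ and $s\ge k$, the summand is at most $\delta_k$ by (2). On the other hand, (Z1) gives $-\log p(s)\ge\rho(2r+1)^{d-1}s$. Letting $s\to\infty$ and then $r\to\infty$ gives $2d\lambda\delta_k\ge\rho$, which proves (4).

**Upper bound.** Let $t\ge(1+\varepsilon)\beta n$. It suffices to prove (3) for $\Delta=\Delta_n$ and $x\in\Delta_{n+1}$. By symmetry assume $x_1\ge0$. Choose $\kappa>0$ with $(1+\varepsilon)^{-1}+\beta\kappa\le1-\kappa$. The sites
$$y_j=(n+j,x_2,\dots,x_d),\qquad1\le j\le\kappa t,$$
satisfy $\mu(x-y_j)\le(1-\kappa)t$. Apply translates of (4) to them in order. Under $P_A$, their states at time $0$ then dominate independent Bernoulli($\delta$) variables. By (Z2), except with probability $(1-\delta+\delta e^{-c})^{\lfloor\kappa t\rfloor}$, some $y_j\in\eta_0$ starts a process that survives. Now (Z3) and a union bound over $j$ give (3).

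**Lower bound.** Let $t=(1-\varepsilon)\beta n$, $A=\{\eta_0\cap\Delta_n=\emptyset\}$ and $B=\{\eta_t\cap\Delta_r\ne\emptyset\}$, with $r$ fixed. On $A\cap B$, some path joins $\Delta_n^c\times\{0\}$ to $\Delta_r\times\{t\}$. The existence of such a path is independent of $A$. By time reversal and (Z3), its probability tends to $0$ as $n\to\infty$. Hence
$$\liminf_{n\to\infty}d_{\Delta_n}((1-\varepsilon)\beta n)\ge P(\eta_0\cap\Delta_r\ne\emptyset)\ge1-(1-\delta)^{2r+1},$$
where the last step uses (4). Let $r\to\infty$. ∎

## References

1. S. A. Bethuelsen, *On projections of the supercritical contact process: uniform mixing and cutoff phenomenon*, arXiv:1810.06840.
2. J. van den Berg and S. A. Bethuelsen, *Stochastic domination in space-time for the contact process*, Random Structures Algorithms 53 (2018); arXiv:1606.08024.
3. J. van den Berg, O. Häggström and J. Kahn, *Some conditional correlation inequalities for percolation and related processes*, Random Structures Algorithms 29 (2006); arXiv:math/0408176.
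4. J. van den Berg and J. Kahn, *A correlation inequality for connection events in percolation*, Ann. Probab. 29 (2001).
5. R. Durrett and D. Griffeath, *Contact processes in several dimensions*, Z. Wahrsch. Verw. Gebiete 59 (1982).
6. R. Durrett and D. Griffeath, *Supercritical contact processes on $\mathbb Z$*, Ann. Probab. 11 (1983).
7. R. Durrett and R. H. Schonmann, *The contact process on a finite set. II*, Ann. Probab. 16 (1988).
8. O. Garet and R. Marchand, *Large deviations for the contact process in random environment*, Ann. Probab. 42 (2014); arXiv:1203.2007.
9. T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.
10. T. M. Liggett, *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes*, Springer, 1999.
11. T. M. Liggett and J. E. Steif, *Stochastic domination: the contact process, Ising models and FKG measures*, Ann. Inst. H. Poincaré Probab. Statist. 42 (2006); arXiv:math/0504530.
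12. T. Mountford, J.-C. Mourrat, D. Valesin and Q. Yao, *Exponential extinction time of the contact process on finite graphs*, Stochastic Process. Appl. 126 (2016); arXiv:1203.2972.
13. B. Schapira and D. Valesin, *Extinction time for the contact process on general graphs*, Probab. Theory Related Fields 169 (2017); arXiv:1509.04133.
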